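\documentclass[aps,prl,floatfix,twocolumn,footinbib,amsmath,amssymb]{revtex4}

\begin{document}

\title{Non-perturbative effects in jet broadening beyond the anomaly logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the linear power correction to the jet-broadening distributions one logarithmic order beyond the term enhanced by the collinear anomaly. The analysis uses operator matrix elements and needs neither a hadronization model nor a recoil prescription. We derive the correction to the jet functions and find two further contributions of the same order, both missing from the standard dispersive-model formula. One is a recoil-dependent running of the correction to the anomaly exponent. The other is a logarithm generated by gluons near the hemisphere boundary. For massless particles at large $N_c$, all terms are fixed by the non-perturbative shift of thrust. The boundary effect also changes the leading shift of the heavy-jet mass.
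\end{abstract}
\maketitle

\section{Introduction}

Hadronization corrections to event shapes fall off only linearly with the smallest perturbative scale, and they limit the accuracy with which $\alpha_s$ can be extracted from these observables. In the two-jet region they shift the distributions \cite{Korchemsky:1994is,Dokshitzer:1995qm}. Lee and Sterman showed that for many variables the shift is proportional to a single matrix element \cite{Lee:2006nr},
\begin{equation}\label{Adef}
\mathcal{A}=\frac{1}{N_c}\langle 0|\,{\rm tr}\,S_{\bar n}^\dagger S_n\,\mathcal{E}_T(v)\,S_n^\dagger S_{\bar n}\,|0\rangle\,.
\end{equation}
The Wilson lines point along the two jets. The operator $\mathcal{E}_T(v)$ measures the density of $|p^\perp|$ at rapidity and azimuth $v=(\eta,\phi)$, with the measure $\int_v=\int d\eta\,d\phi/(2\pi)$. By boost and rotation invariance $\mathcal{A}\sim\Lambda\equiv\Lambda_{\rm QCD}$ is independent of $v$, and thrust is shifted by $2\mathcal{A}/Q$.

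The hemisphere broadenings $b_{L,R}=\frac12\sum_{h\in L,R}|p_h^\perp|$ are more involved, because the jets recoil against the soft radiation. Becher and Bell showed that for $\Lambda\ll b\ll Q$ the collinear anomaly shifts each of them by $\frac12\mathcal{A}L_Q$, where $L_Q=\ln(Q/b)$ \cite{Becher:2013iya}. They left open the terms without this enhancement, which involve the power corrections to the jet functions. These terms matter, since $L_Q$ is only 2 to 3 at LEP. The standard prediction for them was obtained by Dokshitzer, Marchesini and Salam in the dispersive model \cite{Dokshitzer:1998qp}, see also \cite{Banfi:2023mes}. In that calculation the quark and anti-quark are the only sources of non-perturbative radiation.

Perturbative gluons are sources as well. Their effect has been computed at fixed order in the three-jet region, by adding a very soft gluon to each color dipole with a recoil prescription \cite{Caola:2022vea,Nason:2023asn}. The same method shows that the shift of thrust and similar variables has an anomalous dimension \cite{Dasgupta:2024znl,Farren:2025,Banfi:2025}. For energy correlators this scaling has been derived from operators and related to the BFKL kernel \cite{Chen:2026,BFKL:2026}. The observables in these resummations are insensitive to the recoil of the jets and continuous across the hemisphere boundary. Broadening has neither property.

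In this letter we derive the terms left open in \cite{Becher:2013iya} and find that the formula of \cite{Dokshitzer:1998qp} is incomplete at the order of its constant term. We start from the factorization theorem \cite{Chiu:2011qc,Becher:2011pf} in the form given in \cite{Becher:2011pf}. After a Laplace transform $b_i\to\tau_i$, with $i=L,R$, it reads
\begin{align}\label{fact}
\frac{1}{\sigma_0}\frac{d^2\sigma}{d\tau_Ld\tau_R}&=H(Q^2,\mu)\int_0^\infty\! dz_L\,dz_R\;P\,,\\
P=\overline{\cal J}_{\!L}\,\overline{\cal J}_{\!R}\,\overline{\cal S}&=W\prod_i(Q^2\bar\tau_i^2)^{-F_B(\tau_i,z_i)}\,.\nonumber
\end{align}
Here $\bar\tau=\tau e^{\gamma_E}$ and $z_i=2|x_i^\perp|/\tau_i$. The vector $x_i^\perp$ is conjugate to the transverse momentum of jet $i$, and its direction is averaged over. At lowest order $W=\prod_i z_i/y_i^3$ and $F_B=\frac a2\ln(\mu/\mu_i)$, where
\begin{equation}\label{defs}
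a=\frac{2C_F\alpha_s}{\pi}\,,\quad y_i=\sqrt{1+z_i^2}\,,\quad \mu_i=\frac{4}{\bar\tau_i(1+y_i)}\,.
\end{equation}
We count $a$ times a large logarithm as order one. In $\ln P$ we keep the corrections of order $\tau\Lambda L_Q$ and $\tau\Lambda$, and drop those of order $a\tau\Lambda$.

As in \cite{Lee:2006nr,Becher:2013iya}, we take the standard factorization properties of QCD to hold for matrix elements beyond perturbation theory. In particular, soft hadrons couple to each energetic parton through a Wilson line \cite{CaronHuot:2015bja,Becher:2015hka}, and lines which are not resolved act as one line carrying their total color (coherence).

\section{Jet function}

The jet function ${\cal J}(b,p^\perp)$ is a sum over the states $X$ produced by the collinear quark field with $\bar n\cdot p_X=Q$, total transverse momentum $p^\perp$ and broadening $b_X=b$. At lowest order it equals $\delta(b-p/2)$, with $p=|p^\perp|$. A Lorentz transformation that leaves $\bar n$ fixed removes $p^\perp$. In terms of the transverse momenta $\kappa_h$ in the new frame,
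\begin{equation}\label{nullrot}
p_h^\perp=\kappa_h+\xi_h\,p^\perp\,,\qquad \xi_h=\bar n\cdot p_h/Q\,,
\end{equation}
and the distribution of the variables $(\xi_h,\kappa_h)$ is independent of $p^\perp$. The zeroth moment of ${\cal J}$ in $b$ therefore has no correction of order $\Lambda/p$. For the first moment we use the identity
\begin{equation}\label{ident}
2b_X-p=\sum_h|p_h^\perp|\,(1-\cos\phi_h)\,,
\end{equation}
where $\phi_h$ is measured from $p^\perp$. It holds state by state and thus includes all recoil effects.

Averaged over the direction of $\kappa_h$, each term in \eqref{ident} becomes $|\kappa_h|\,G(u)$, with $u=\xi_hp/|\kappa_h|$ and
\begin{equation}
G(u)=\int_0^{2\pi}\frac{d\phi}{2\pi}\,\big|u+e^{i\phi}\big|-u\,.
\end{equation}
The same function appears in the model of \cite{Dokshitzer:1998qp}. Since $G\to1/(4u)$ at large $u$, hadrons with $\xi_h\sim1$ contribute only at order $\Lambda^2$. The linear term comes from $\xi_h\lesssim\Lambda/p$, where the quark acts as a Wilson line along $n$ in the new frame. Together with the line along $\bar n$ in the collinear field, it forms the source in \eqref{Adef}. These hadrons are thus distributed uniformly in rapidity, with $\xi_h=m_Te^\eta/Q$ and $m_T^2=m_h^2+\kappa_h^2$.

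Because $G(0)=1$, the rapidity integral diverges where it overlaps with the soft function. We assign hadrons with $\eta>Y$ to the jet, where $1\ll Y\ll L_Q$. The two-dimensional Beta integral gives, for $0<t<\frac12$,
\begin{align}
\int_0^\infty\! du\,u^{2t-1}G(u)&=\frac{\Gamma(t)\,\Gamma(\frac32)\,\Gamma(-\frac12-t)}{2\,\Gamma(1-t)\,\Gamma(-\frac12)\,\Gamma(\frac32+t)}\nonumber\\
&=\frac1{2t}+\eta_0+\mathcal{O}(t)\,,
\end{align}
with $\eta_0=2\ln2-2$. Hence $\int_{u_0}^\infty du\,G/u=\eta_0-\ln u_0$ for small $u_0$. Setting $u_0=e^Ym_Tp/(Q|\kappa_h|)$, we obtain
\begin{equation}\label{jetmom}
\langle 2b_X-p\rangle=\mathcal{A}\Big(\ln\frac Qp-Y\Big)+\mathcal{K}\,.
\end{equation}
The constant $\mathcal{K}$ is the matrix element \eqref{Adef} with the weight of each hadron replaced according to
\begin{equation}\label{Kdef}
|p^\perp|\;\to\;|p^\perp|\,(\eta_0+\ln r)\,,\qquad r=|p^\perp|/m_T\,.
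\end{equation}

For massless particles $\mathcal{K}=\eta_0\mathcal{A}$ at any $N_c$, so that $\mathcal{A}$ determines the entire leading correction to the jet function. With hadron masses a second moment in $r$ is needed, of the type introduced in \cite{Mateu:2012nk}. It cancels in the $E$-scheme \cite{Salam:2001bd}, where three-momenta are rescaled by $E/|\vec p\,|=\cosh\eta/(\sinh^2\eta+r^2)^{1/2}$. The integral of this factor over the soft range $0<\eta<Y$ is $Y-\ln r$, so that $\mathcal{K}$ is replaced by $\eta_0\mathcal{A}$ in the cross section.

To transform \eqref{jetmom}, we differentiate
\begin{equation*}
\int_0^\infty\! dp\,p^{1+t}e^{-\tau p/2}J_0\Big(\frac{p\tau z}{2}\Big)=\frac{\Gamma(2+t)}{(\tau y/2)^{2+t}}\,P_{1+t}\Big(\frac1y\Big)
\end{equation*}
at $t=0$, where the Legendre function satisfies $\partial_tP_{1+t}(x)=x\ln\frac{1+x}{2}+x-1$. The result is
\begin{align}\label{jetres}
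\delta\ln\overline{\cal J}&=-\frac\tau2\Big\{\mathcal{A}\big[\ln(Q\bar\tau)-Y+g(y)\big]+\mathcal{K}\Big\}\,,\\
g(y)&=y-2+\ln\frac{y^2}{1+y}\,.\nonumber
\end{align}

\section{Soft function}

The anomaly exponent is multiplied by $L_Q$, so its power correction is needed at order $a$. We derive it for a general weight $f(v)\sim1/b$,
\begin{equation}
{\cal S}[f]=\sum_X e^{-\sum_h|p_h^\perp|f(v_h)}\,\big|\langle X|S_n^\dagger S_{\bar n}|0\rangle\big|^2\,,
\end{equation}
where a color average is understood. For broadening, $f=f_L$ for $\eta>0$ and $f=f_R$ for $\eta<0$, with
\begin{equation}\label{fB}
f_i=\frac{\tau_i}{2}\big[1-iz_i\cos(\phi-\phi_i)\big]
\end{equation}
and $\phi_i$ the azimuth of $x_i^\perp$. At lowest order $\delta\ln{\cal S}=-\mathcal{A}\int_vf$. For \eqref{fB} this is $-\frac12\mathcal{A}Y(\tau_L+\tau_R)$, which cancels the cutoff dependence of \eqref{jetres}.

At order $a$, a gluon with transverse momentum $k\sim b$ is emitted in the direction $v$ with probability $a\,(dk/k)\int_v$. The hadrons then see the source $O^c=S_n^\dagger S_g\,t^c\,S_g^\dagger S_{\bar n}$, where $S_g$ points along the gluon. We write their flow as
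\begin{equation}\label{epsdef}
\frac{\langle0|\,{\rm tr}\,O^{c\dagger}\,\mathcal{E}_T(v+v')\,O^c|0\rangle}{N_cC_F}=\mathcal{A}+\varepsilon(v')\,.
\end{equation}
Boost and rotation invariance make $\varepsilon$ independent of $v$. Parity and charge conjugation make it even in $\eta'$ and $\phi'$. By coherence, $\varepsilon$ vanishes exponentially at large $|\eta'|$. Close to the gluon, the lines $n$ and $\bar n$ merge into one adjoint line. A hadron with transverse momentum $\kappa$ relative to the gluon then has $|p^\perp|=\kappa/|v'|$ and is distributed uniformly in $\ln|v'|$, where $|v'|^2=\eta'^2+\phi'^2$. Therefore
\begin{equation}\label{epscoll}
\varepsilon(v')\to\mathcal{A}_g/|v'|^3\qquad\text{for }v'\to0\,,
\end{equation}
with $\mathcal{A}_g$ the adjoint version of \eqref{Adef}.

To treat the recoil, we draw a small cone of radius $\theta_0$ around the gluon, and let $k$ and $v$ be the scalar transverse momentum and the centroid of the hadrons inside. These hadrons contribute $kf(v)$ to the exponent, up to terms of order $\theta_0\Lambda/b$. The hadrons outside are described by \eqref{epsdef}. All other linear effects, including recoil and subleading soft couplings, are independent of $f$ and can only change the distribution of $k$ and $v$. The symmetries keep it flat in $v$. On dimensional grounds the change in $k$ is $dk/k\to(1+c/k)\,dk/k$, with a constant $c\sim\Lambda$, and this is equivalent to a shift $k\to k+c$. The term $\mathcal{A}$ in \eqref{epsdef} combines with the virtual correction into a product of lower-order terms and drops out of the logarithm. We are left with
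\begin{align}\label{bare}
\delta\ln{\cal S}&=-\int_v\Big[\mathcal{A}f+a\int\frac{dk}{k}\,e^{-kf}\,\mathcal{D}f\Big]\,,\\
\mathcal{D}f(v)&=\int_{|v'|>\theta_0}\!\varepsilon(v')\,f(v+v')+c\,f(v)\,.\nonumber
\end{align}

The constant $c$ is fixed by a sum rule. For $f=-ix\cos\phi$, only the total transverse momentum is measured, and ${\cal S}$ is the correlator of two cusped Wilson lines at transverse distance $x$. Its operator product expansion has no term of dimension one and starts at order $x^2\Lambda^2$ \cite{Korchemsky:1994is,Vladimirov:2020umg}. The reason is that boost invariance pairs plus with minus components, while rotation invariance pairs the transverse ones. On the other hand, since $\int_0^\infty dk\,J_1(kx)/k=1$, the result \eqref{bare} gives a linear term $-ax\,[c+\int\varepsilon\cos\phi']$ per unit rapidity. The bracket must vanish. Sending $\theta_0\to0$, we find
\begin{equation}\label{Ddef}
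\mathcal{D}f(v)={\rm P}\!\!\int_{v'}\varepsilon(v')\,\big[f(v+v')-\cos\phi'\,f(v)\big]\,.
\end{equation}
The principal value exists wherever $f$ is smooth. As a check, $c\to-\mathcal{A}_g/\theta_0$ has the known form of the momentum lost by a narrow jet \cite{Dasgupta:2007wa}.

It follows from \eqref{Ddef} that $\int_v\mathcal{D}f=\mathcal{A}_3\int_vf$, where
\begin{equation}\label{A3}
\mathcal{A}_3=\int_v\varepsilon(v)\,(1-\cos\phi)\,.
\end{equation}
The divergence of \eqref{bare} at $k\to0$ is thus proportional to the lowest-order term. We absorb it into $\mathcal{A}(\mu)$ by subtracting $\theta(\mu-k)$ from $e^{-kf}$, and obtain
\begin{equation}\label{master}
\delta\ln{\cal S}=-\int_v\Big[\mathcal{A}(\mu)\,f-a\ln(\mu e^{\gamma_E}f)\,\mathcal{D}f\Big]\,,
\end{equation}
together with $d\mathcal{A}/d\ln\mu=a\mathcal{A}_3$. Corrections of order $\alpha_s\Lambda$ are known to involve new matrix elements, whose universality had not been established \cite{Jiang:2026}. For weights of this class they are all given by the one function $\varepsilon$, at any $N_c$.

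We now insert \eqref{fB}. Far from $\eta=0$, the operator $\mathcal{D}$ annihilates the cosine, so that $\mathcal{D}f_i=\tau_i\mathcal{A}_3/2$. The azimuthal integral follows from the Fourier series
\begin{equation}\label{fourier}
\ln(1-iz\cos\phi)=\ln\frac{1+y}{2}-\frac{2iz}{1+y}\cos\phi+\dots
\end{equation}
The contribution to $\ln P$ per unit rapidity is $-2F_B$, and we conclude that
\begin{equation}\label{dF}
\delta F_B=\frac{\tau_i}{4}\Big[\mathcal{A}(\mu)-a\mathcal{A}_3\ln\frac{\mu}{\mu_i}\Big]=\frac{\tau_i}{4}\,\mathcal{A}(\mu_i)
\end{equation}
up to $\mathcal{O}(a^2)$. The correction found in \cite{Becher:2013iya} therefore runs, and its scale $\mu_i$ depends on the recoil variable.

A second logarithm arises at $\eta=0$, where $f$ jumps. According to \eqref{epscoll}, a gluon at a small distance $\delta$ from the boundary sends the transverse momentum
\begin{equation}\label{leak}
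\int_\delta^\infty d\eta'\int_{-\infty}^\infty\frac{d\phi'}{2\pi}\,\frac{\mathcal{A}_g}{|v'|^3}=\frac{\mathcal{A}_g}{\pi\delta}
\end{equation}
into the other hemisphere. Thus $\mathcal{D}f\to(f_R-f_L)\mathcal{A}_g/(\pi\eta)$. The two sides do not cancel in \eqref{master}, because $\ln f$ jumps as well. They leave
\begin{equation}\label{bdry}
-\frac{a\mathcal{A}_g}{\pi}\,\Xi\int\frac{d\delta}{\delta}\,,\quad\;
\Xi=\int\frac{d\phi}{2\pi}\,(f_L-f_R)\ln\frac{f_L}{f_R}\,.
\end{equation}
At our accuracy the other factors in $P$ do not depend on $\phi_L$ and $\phi_R$. Averaging over these angles with \eqref{fourier} gives
\begin{equation}\label{Xi}
\Xi=\frac{\tau_L-\tau_R}{2}\ln\frac{\mu_R}{\mu_L}-\sum_i\frac{\tau_i}{2}\,(y_i-1)\,.
\end{equation}

Two effects cut off the integral over $\delta$. For $\delta\sim\Lambda/k$, the momentum \eqref{leak} saturates at the momentum of the gluon. In addition, the thrust axis maximizes the hemisphere momentum $|\vec p_L|\approx Q/2$. Removing the gluon cannot increase it, so $2\vec p_L\cdot\vec k\ge k^2$, or $\delta\ge k/Q$. This constraint is expanded away in \eqref{fact} and must be restored if $b^2/Q\gg\Lambda$. The integral therefore equals
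\begin{equation}
L_0=\ln(b/\mu_0)\,,\qquad\mu_0=\max(\Lambda,\,b^2/Q)\,.
\end{equation}
The end-point regions contribute $a\tau\Lambda$ without a logarithm.

To resum the terms $(aL_0)^n$, we resolve the gluon jet into subjets of angular size $\delta$ \cite{Dasgupta:2014yra}. The leading logarithms come from strongly ordered angles, so only one subjet $j$ at a time is near the boundary. It obeys \eqref{leak} with $\mathcal{A}_j=\mathcal{A}_g$ for a gluon and $\mathcal{A}_j=\mathcal{A}$ for a quark. These are evaluated at $\mu\sim b\,\delta$, since emissions at angle $\delta$ below this scale are too soft to affect the weight. Order the subjets by decreasing rapidity, and let $\zeta_j$ be the momentum fraction carried by the first $j$ of them. The jet has weight $e^{-kf_\zeta}$, with $f_\zeta=\zeta f_L+(1-\zeta)f_R$, and $\zeta$ jumps from $\zeta_{j-1}$ to $\zeta_j$ when subjet $j$ enters the left hemisphere. The rapidity of the jet is uniformly distributed, so all subjets cross with the same measure. The integral over $k$ then replaces
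\begin{equation}\label{tele}
\mathcal{A}_g\ln\frac{f_L}{f_R}\;\to\;\sum_j\mathcal{A}_j(b\,\delta)\,\ln\frac{f_{\zeta_j}}{f_{\zeta_{j-1}}}
\end{equation}
in \eqref{bdry}. If all subjets are gluons, the sum telescopes for every branching history. The probabilities of the histories add up to one, and the boundary term becomes $-\mathcal{R}\,\Xi$, with
\begin{equation}\label{Rdef}
\mathcal{R}=\frac{a(b)}{\pi}\int_{\mu_0}^b\frac{d\mu}{\mu}\,\mathcal{A}_g(\mu)\,.
\end{equation}
Quark subjets require a splitting $g\to q\bar q$. They change this result at relative order $n_f\alpha_sL_0$, which vanishes for $N_c\to\infty$ at fixed $n_f$. This effect is contained in \eqref{tele}, but we omit it from the closed formulas below.

\section{Jet broadening}

The jet functions contain no further large logarithms at order $a$. Their rapidity logarithm is fixed by the anomaly, and their weight has no jump. Unresolved collinear splittings cancel by coherence, and the logarithm from soft gluons is absorbed by evaluating $\mathcal{A}$ and $\mathcal{K}$ at $\mu\sim b$. Combining \eqref{jetres}, \eqref{dF} and \eqref{Rdef}, we arrive at our main result,
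\begin{align}\label{main}
\ln\frac{P}{P_{\rm pert}}=&-\sum_i\frac{\tau_i}{2}\Big\{\mathcal{A}(\mu_i)\big[\ln(Q\bar\tau_i)+g(y_i)\big]+\mathcal{K}\Big\}\nonumber\\
&-\mathcal{R}\,\Xi\,.
\end{align}

To return to momentum space, we set $\mu=b$ and $\omega=aL_Q$, and expand $\mathcal{A}(\mu_i)$ as in \eqref{dF}. The term $\tau_i\mathcal{A}(b)L_Q$ is a pure shift of the full perturbative distribution. In the other terms it suffices to use the perturbative weight $dy\,y^{-2}[b\bar\tau(1+y)/4]^{-\omega}$ for each hemisphere. We denote the normalized average over $y\ge1$ with this weight by $\langle\dots\rangle$. Under the inverse Laplace transform, a factor $\ln(b\bar\tau)$ multiplying $\tau^{-\lambda}$ turns into $\Psi(\lambda)=\gamma_E+\psi(\lambda)$.

For the cumulative distribution of $b_T=b_L+b_R$ we have $\tau_L=\tau_R$ and $\lambda=2\omega$. For $b_W=\max(b_L,b_R)$ we have $\lambda=\omega$ in the hemisphere that carries the explicit factor $\tau_i$, and $\lambda=1+\omega$ in the other. Writing the cumulative distributions as $\Sigma(b)=\Sigma_{\rm pert}(b-\Delta)$, we find
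\begin{equation}\label{shifts}
\Delta_T=D(2\omega)\,,\qquad\Delta_W=\frac12D(\omega)-\frac{\mathcal{R}}{2\omega}\,,
\end{equation}
where
\begin{align}\label{Dres}
D(\lambda)={}&\mathcal{A}\,\big[L_Q+\Psi(\lambda)+\langle g\rangle\big]+\mathcal{K}\\
&-\omega\mathcal{A}_3\Big[\Psi(\lambda)+\Big\langle\!\ln\frac{1+y}{4}\Big\rangle\Big]-\mathcal{R}\,\big[\langle y\rangle-1\big]\,.\nonumber
\end{align}
The averages converge for $\omega>0$. The region $y\gtrsim b/\Lambda$, where the expansion fails, is suppressed by a further factor $(\Lambda/b)^\omega$. The shift $\Delta_T$ has a pole at $\omega=0$, as in \cite{Dokshitzer:1998qp}, and our expression for it requires $\omega^2\gg a$.

The first term in \eqref{Dres} is the result of \cite{Becher:2013iya}. For $\mathcal{K}=\eta_0\mathcal{A}$, the first line of $D(\omega)$ reproduces Eq.~(3.20) of \cite{Dokshitzer:1998qp}, now without a model. The terms with $\mathcal{A}_3$ and $\mathcal{R}$ are new, and they survive at weak coupling. For $\omega\to0$ we have $\langle y\rangle=1/\omega+\mathcal{O}(1)$ and $\langle g\rangle=1/\omega+\mathcal{O}(\omega)$, so that
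\begin{equation}\label{limit}
2\Delta_W\to\mathcal{A}L_Q+\mathcal{K}+\mathcal{A}_3-\frac{2\mathcal{A}_g}{\pi}\,\frac{L_0}{L_Q}\,.
\end{equation}
This limit can be checked in momentum space, where the wide hemisphere contains one gluon with $0<\eta<L_Q$. The quark jet and the radiation \eqref{Adef} add $\mathcal{A}L_Q+\mathcal{K}$ to $2b_W$, and the gluon adds $\mathcal{A}_3$. The loss \eqref{leak} lowers the transverse momenta of both the gluon and the recoiling quark. Its average over $\eta$ gives the last term.

At large $N_c$ the new matrix elements can be computed. The color sum in \eqref{epsdef} factorizes into the dipoles $(g,\bar n)$ and $(n,g)$, whose flows add, and $\mathcal{A}_g=2\mathcal{A}$. Take the gluon at $v=0$. The dipole $(g,\bar n)$ is the image of $(n,\bar n)$ under \eqref{nullrot} with $p=Q$, and the weights in \eqref{A3} and \eqref{ident} coincide. By \eqref{jetmom}, its hadrons with $\eta>-Y$ contribute $\mathcal{A}Y+\mathcal{K}$. The other dipole gives the same. Subtracting $2\mathcal{A}Y$, we obtain
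\begin{equation}\label{A3K}
\mathcal{A}_3=2\mathcal{K}
\end{equation}
for arbitrary hadron masses, with $\mathcal{K}$ as in \eqref{Kdef}. The constant in the jet function thus determines the running of $\mathcal{A}$. For massless particles $d\ln\mathcal{A}/d\ln\mu=-4(1-\ln2)N_c\alpha_s/\pi$, in agreement with \cite{Dasgupta:2024znl,Farren:2025,Banfi:2025,Chen:2026}. In this case \eqref{main} depends on $\mathcal{A}$ alone. For $b^2/Q\gg\Lambda$, the limit \eqref{limit} becomes
\begin{equation}
2\Delta_W\to\mathcal{A}\Big(L_Q+3\eta_0-\frac4\pi\Big)\approx\mathcal{A}\,(L_Q-3.11)\,,
\end{equation}
compared with $\mathcal{A}\,(L_Q-0.61)$ in \cite{Dokshitzer:1998qp}. For $L_Q$ between 2 and 3, the difference is as large as the leading term.

\section{Other two-jet observables}

Since $\mathcal{A}$ is multiplied by $L_Q$, its relation to thrust is also needed at order $a$. We apply \eqref{master} to $f=s\,e^{-|\eta|}$, where $s$ is conjugate to $Q(1-T)$. Using $\int d\eta\,|\eta|\,e^{-|\eta+\eta'|}=2(|\eta'|+e^{-|\eta'|})$, we find
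\begin{align}\label{thrust}
\delta\ln{\cal S}&=-2s\,\big[\mathcal{A}(e^{-\gamma_E}/s)+a\,\mathcal{C}\big]\,,\\
\mathcal{C}&=\mathcal{A}_3+\int_v\varepsilon(v)\,\big(|\eta|+e^{-|\eta|}-1\big)\,.\nonumber
\end{align}
This is the operator counterpart of the wide-angle correction studied in the dipole model in \cite{Banfi:2025}.

For massless particles, Lorentz covariance makes the energy flow of a dipole $(i,j)$ in the direction $\hat n$ proportional to $[n_i\cdot n_j/(n_i\cdot\hat n\;n_j\cdot\hat n)]^{3/2}$. At large $N_c$ this gives, with $u=e^{-|\eta|}$,
\begin{equation}
\frac{\varepsilon(v)}{\mathcal{A}}=\frac{1+u^3}{|1-ue^{i\phi}|^3}-1\,.
\end{equation}
The azimuthal average of $|1-ue^{i\phi}|^{-3}$ is $\sum_{m\ge0}(2m+1)^2w_mu^{2m}$, where $w_m=\binom{2m}{m}^2/16^m$. We integrate term by term, using $\int_0^1du\,u^{j-1}(u-1-\ln u)=1/[j^2(j+1)]$ and $(2m+1)^2w_m=(2m+2)^2w_{m+1}$, and get
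\begin{align}
\frac{\mathcal{C}}{\mathcal{A}}&=2\eta_0+\sum_{m\ge1}w_m\bigg[\frac{2m+1}{2m^2}+\frac{4m^2}{(2m+1)^2(m+1)}\bigg]\nonumber\\
&\approx-0.46\,.
\end{align}
In this limit the thrust shift fixes \eqref{shifts} with no further parameter. At finite $N_c$, the value of $\mathcal{A}_3$ follows from the scale dependence of the thrust shift, while $\mathcal{A}_g$ and $\mathcal{C}$ are independent matrix elements.

The boundary logarithm is present whenever $f$ is discontinuous, with or without a collinear anomaly. For the hemisphere masses of massless particles, $f=s_ie^{-|\eta|}$ with $s_i$ conjugate to $M_i^2/Q$, and
\begin{equation}
\delta\ln{\cal S}=-\mathcal{A}\,(s_L+s_R)-\mathcal{R}\,(s_L-s_R)\ln\frac{s_L}{s_R}\,.
\end{equation}
For the heavy-jet mass $\rho=\max_iM_i^2/Q^2$, the scale $b$ in \eqref{Rdef} is replaced by $\rho Q$. The perturbative result behaves as $(s_Ls_R)^{-\omega_\rho}$, with $\omega_\rho=\frac a2\ln(1/\rho)$ at fixed coupling. The steps that led to $\Delta_W$ give
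\begin{equation}\label{hjm}
Q\,\Delta_\rho=\mathcal{A}-\frac{\mathcal{R}}{\omega_\rho}\;\to\;\mathcal{A}-\frac2\pi\,\mathcal{A}_g\,,
\end{equation}
where the last form holds at lowest order for $\rho^2Q\gg\Lambda$. The leading shift itself is modified, and for $\mathcal{A}_g=2\mathcal{A}$ it changes sign.

A negative shift at small $\rho$ was indeed found in the three-parton calculation of \cite{Nason:2023asn}. That work also reports, from angular ordering and a numerical evaluation, that the shift returns to $\mathcal{A}/Q$ as $\rho\to0$. Our result \eqref{hjm} disagrees with this limit. The angular-ordering argument omits the region $\rho<\delta\ll1$. For the quark-gluon dipole, Eq.~(4.21) of \cite{Nason:2023asn} reduces there to minus the energy radiated into the light hemisphere, which grows like $1/\delta$ as in \eqref{leak}. This narrow region is hard to sample numerically, but we have not repeated that computation.

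Existing two-jet analyses of the broadenings omit terms of the same order as the constant they retain, and \eqref{shifts} supplies these terms. We have not attempted a fit to data. At LEP energies such a fit should also assess the remaining corrections of order $\alpha_s\Lambda$, which require the power correction to the one-loop jet function.

\end{document}
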